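\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Bender--Wu Problem, Mathieu Opers,\\ and the Monodromy of the Toda Spectrum}
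\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}{\small
The joint eigenvalues of the closed $N$-particle quantum Toda chain extend to multivalued functions of the coupling constant. We prove that two of them are analytic continuations of each other exactly when they have the same quasi-momentum and the same reflection type. The whole spectrum therefore consists of at most $N+2$ analytic functions. We furthermore show that the monodromy group acts on every finite set of levels as freely as the symmetries allow. As a consequence, the distinct energy eigenvalues are algebraically independent for all but countably many couplings. The proof compares the spectrum, after many turns of the coupling around zero, with curves of higher-rank Mathieu opers having fixed monodromy.}
\end{quote}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

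This paper concerns the dependence of the spectrum of the closed Toda chain on its coupling constant. Baerman, Ravazzini and Teschner \cite{BRT} have identified the eigenstates with higher-rank Mathieu opers whose connection matrix is scalar. This condition makes sense for complex coupling, as does its reformulation in terms of the Yang--Yang function \cite{NS,KT}. The spectrum is thus a real slice of a complex curve. We are going to determine the irreducible components of this curve, and its monodromy over the coupling plane, for every number of particles.

\subsection{Bender--Wu Problem for the Closed Toda Chain}

Let $N\ge2$. We set $\hbar=1$, which amounts to rescaling $\Lambda$, and consider
\begin{equation}
\mathsf H=\sum_{j=1}^N\Big(\frac{p_j^2}{2}+\Lambda^2e^{x_j-x_{j+1}}\Big),\qquad x_{N+1}=x_1,
\end{equation}
at total momentum zero. The eigenvalues of the conserved charges are collected in the polynomial $t(\lambda)=\lambda^N+E_2\lambda^{N-2}+\dots+E_N$, and the energy is $-E_2$. We shall see that at weak coupling the joint eigenvalues are labelled by
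\begin{equation}
\CN=\Big\{n\in\BR^N\;\Big|\;n_1>\dots>n_N,\ \ n_i-n_j\in\BZ,\ \ \textstyle\sum_jn_j=0\Big\},
\end{equation}
the roots of $t$ being asymptotic to $\pi n_j/(N\log\Lambda)$. The elements of $\CN$ will be called \emph{levels}. Reflection of the chain changes the sign of the odd charges and sends $n$ to the \emph{conjugate} level $n^*=(-n_N,\dots,-n_1)$. The $N$-th root of unity $\zeta=e^{2\pi\ii n_1}$ is the quasi-momentum parameter in Gutzwiller's quantization conditions.

Bender and Wu \cite{BW} discovered that the levels of the quartic oscillator of a given parity are branches of one analytic function of the coupling. Dorey and Tateo \cite{DT} turned the expectation that this happens quite generally into a method for finding excited states of integrable models. For the Toda chain we prove:
\begin{quote}
(BW) {\it The only singularities of the joint eigenvalues as functions of $\log\Lambda$ are algebraic branch points. Two levels are analytic continuations of each other if and only if they have the same $\zeta$, and either both or neither of them is self-conjugate.}
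\end{quote}
The spectrum therefore consists of $N+1$ analytic functions for odd $N$, of $N+2$ for even $N\geq4$, and of two for $N=2$, the case of the modified Mathieu operator. The ground state is self-conjugate. Its continuation gives all self-conjugate levels with the same $\zeta$, and no others.

\subsection{Monodromy Group and Algebraic Independence}

Statement (BW) describes the orbits of the monodromy group. Much more is true.
\begin{quote}
(M) {\it Let $n^{1},\dots,n^{p}$ and $m^1,\dots,m^p$ be two lists of levels, neither of which contains two equal or conjugate entries. If $n^i$ and $m^i$ satisfy the conditions in {\rm(BW)} for each $i$, then a single path continues $n^i$ into $m^i$ for all $i$.}
\end{quote}
The hypotheses are clearly necessary. So analytic continuation respects no structure on finite sets of levels other than the symmetries. This has a consequence for the real spectrum.
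\begin{quote}
(AI) {\it For all $\Lambda>0$ outside a countable set, the distinct eigenvalues of $\mathsf H$ are algebraically independent over $\BQ(\Lambda)$.}
\end{quote}
Corollary \ref{cor:AI} gives the corresponding statement for all conserved charges at once.

\subsection{Relation to the Riemann--Hilbert Problem}

The oper associated with $t$ is the equation $t(-\ii\partial_x)\psi=\Lambda^N(\ii^Ne^x+\ii^{-N}e^{-x})\psi$. It depends on $\Lambda^{2N}$ only, up to a shift of $x$, but its connection matrix is multiplied by the monodromy matrix when $\Lambda^{2N}$ turns once around zero. After $k$ turns, with $k$ large, the quantization conditions therefore force the Floquet exponents to be close to $n/k$. The level $n$ then follows a curve of opers with \emph{fixed} monodromy, that is, a family of solutions to the Riemann--Hilbert problem of \cite{BRT}.

These curves are branched near the resonances, where two Floquet exponents differ by almost an integer. We detect the branching by the maximum principle, using only the first order of perturbation theory. Going around the branch points changes $n$ by a vector of size $k$, and comparing $k$ with $k+1$ yields changes by single roots. The remaining work is to show that these moves suffice.

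\subsection{Further Connections}

Irreducibility theorems of Bender--Wu type were first proved by Sch\"afke for the periodic Mathieu problem \cite{Sch,MSW}. The assertion of Bender and Wu was proved by Eremenko and Gabrielov \cite{EG1}, and extended to other polynomial potentials in \cite{EG2,Al}. Their method rests on Nevanlinna's theory of second order equations. Exceptional points of the two-body Lieb--Liniger model are studied in \cite{TYC}. Liu \cite{Liu} has recently proved irreducibility of Bloch varieties in all dimensions, where the parameter is the quasi-momentum. To our knowledge (BW), (M) and (AI) were not known for the Toda chain for any $N$.

It was observed in \cite{GMS} that the poles of the Nekrasov--Shatashvili series at the resonances resum into branch cuts, see also \cite{JP}. These are the cuts we use. Growth arguments of the kind used in Lemma \ref{lem:loops}(a) go back to \cite{MS,Si}, and Proposition \ref{prop:sep} is modelled on Ratner's drift argument \cite{Ra}. Other spectral problems for the same opers are treated in \cite{BGR}.

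Apart from standard complex analysis, our only input is the known form (Q) of the quantization conditions, recalled below. We do not determine the positions or the orders of the branch points.

\subsection{Summary of Contents}

Section \ref{sec:spec} constructs the complexified spectrum and states the main theorems. Section \ref{sec:floq} relates it to opers with fixed monodromy. Statement (BW) is proved in Section \ref{sec:orbits}, and (M) and (AI) in Section \ref{sec:multi}. The appendix contains the weak coupling estimates.

\section{Complexified Spectrum of the Closed Toda Chain}\label{sec:spec}

Let $V=\{a\in\BR^N\mid\sum a_j=0\}$ and $Q=V\cap\BZ^N$. Vectors of roots and levels are taken up to permutation, real ones being listed in decreasing order. For a positive root $\alpha=e_i-e_j$, $i<j$, the number $\alpha(a)=a_i-a_j$ is called a \emph{gap} of $a$. We call $a$ \emph{regular} if no gap vanishes, and \emph{resonant} if some gap is a nonzero integer.

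\subsection{Solutions to the Baxter Equation}

Put
\begin{equation}
P(s)=\ii^Nt(-\ii s)=\prod_{j=1}^N(s-z_j),\qquad \ell=2N\log\Lambda,\qquad q=(-1)^Ne^\ell .
\end{equation}
The monic polynomials with $\sum z_j=0$ form a space $\CP\simeq\BC^{N-1}$. We write $P_a$ for the one with roots $a$. For $I\subset\BZ$ let
\begin{equation}\label{eq:K}
K_I(s)=\sum_{S}\prod_{m\in S}\big(-u(s+m)\big),\qquad u(s)=\frac{q}{P(s)P(s+1)},
\end{equation}
where $S$ runs over the finite subsets of $I$ without two consecutive elements. Define
\begin{equation}
A=\frac{K_{\ge1}(s)}{\prod_j\Gamma(1+s-z_j)},\qquad
B=\frac{K_{\le-2}(s)}{\prod_j\Gamma(1-s+z_j)},\qquad
W=K_\BZ(s)\prod_j\frac{\sin\pi(z_j-s)}{\pi}.
\end{equation}
Up to elementary factors, $A$ and $B$ are Gutzwiller's solutions $Q^-$ and $Q^+$, and $K_\BZ$ is the Hill determinant \cite{Gu,KT}. Each factor $P(s+m)$ occurs at most once in each term of \eqref{eq:K}, so $A$, $B$, $W$ are entire in $(s,q,P)$. Splitting the sums according to whether a given index belongs to $S$ shows that $e^{\ell s}A$ and $B$ solve
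\begin{equation}\label{eq:baxter}
P(s)f(s)=(-1)^Nf(s+1)+e^\ell f(s-1),
\end{equation}
and that
\begin{equation}\label{eq:wronsk}
W(s)=A(s)B(s+1)-e^\ell A(s+1)B(s).
\end{equation}
As $K_\BZ$ is periodic and tends to $1$ for $\Im s\to\pm\infty$, we have $W=\pi^{-N}\prod_j\sin\pi(\sigma_j-s)$ with $\sum\sigma_j=0$. The $\sigma_j$ are the Floquet exponents of the oper \cite[Section 5.1]{BRT}.

The spectrum is described as follows \cite{Gu,PG,KL,An}, see \cite[Sections 2.2, 3.1]{KT} and \cite[Section 2]{BRT}.
\begin{quote}
(Q) {\it For $\Lambda>0$, a real polynomial $t$ is a joint eigenvalue if and only if the function $(e^{\ell s}A-\zeta B)/W$ is entire for some constant $\zeta$.}
\end{quote}
The \emph{complexified spectrum} $\CC\subset\BC\times\CP$ is the set of all $(\ell,P)$ for which such a $\zeta$ exists.

Let $q\ne0$. By \eqref{eq:baxter}, neither $A$ nor $B$ vanishes at two points $s$, $s+1$, since they are nonzero far to the right and far to the left, respectively. At a zero $\sigma$ of $W$ the restrictions of $e^{\ell s}A$ and $B$ to $\sigma+\BZ$ are proportional. Their ratio
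\begin{equation}
\xi(\sigma)=e^{\ell\sigma}\eta(\sigma),\qquad \eta(\sigma)=A(\sigma)/B(\sigma),
\end{equation}
is continuous, nonzero and $1$-periodic on the set $\{W=0\}$, and $\eta$ depends on $\ell$ only through $q$. On $\CC$ we have $\xi(\sigma_j)=\zeta$ for all $j$. For distinct exponents this says that the connection matrix is scalar \cite[Section 6.3]{BRT}.

By \eqref{eq:baxter} and \eqref{eq:wronsk}, it suffices to impose divisibility by $W$ near one point of each class of zeros modulo $\BZ$, chosen with $B\neq0$. Locally $\CC$ is thus given by $N$ holomorphic equations for the $N+1$ unknowns $(\ell,P,\zeta)$.

We will repeatedly use the following local description. If $a\in V$ is non-resonant, then near $(q,P)=(0,P_a)$ the zeros $\sigma_j$ can be chosen close to the $a_j$, and $\log(A/B)$ is holomorphic near each $a_j$. The map $P\mapsto\prod(s-\sigma_j)$ is holomorphic there and is the identity at $q=0$. It is therefore invertible for small $q$.

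\subsection{Quantization Conditions at Weak Coupling}

The effective coupling is $\mu=|q|/D$, where $D=2+|z|$.

\begin{lem}\label{lem:K}
Let $0<\delta<1/(4N)$, and let $\mu\delta^{-2N}$ be small. If all points $s+m$ with $m\ge1$ have distance at least $\delta$ from the roots, then $K_{\ge1}(s)=1+O(\mu\delta^{-2N})$. The same holds for $K_{\le-2}$ with $m\le-1$, and for $K_\BZ$ with $m\in\BZ$. The zeros of $W$ lie in the union of the $\delta$-discs around the points $z_j+m$. Each component of this union has diameter at most $2N\delta$, and contains as many zeros as points $z_j+m$.
\end{lem}
\begin{proof}
At distance at least $\delta$ from the roots we have $|P(s)|\ge c\,\delta^N(D+|s|)$. The relevant sum of the $|u(s+m)|$ is therefore $O(\mu\delta^{-2N})$. The rest is Rouch\'e's theorem.
\end{proof}

\begin{lem}\label{lem:prod}
One has $\prod_j\xi(\sigma_j)=1$. Hence $\zeta^N=1$, and $\zeta$ is locally constant on $\CC$.
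\end{lem}
\begin{proof}
For fixed $\ell$ the product is an entire function of $P$. Restrict it to a line $z=z'+xd$, $x\in\BC$, with $d\in V$ regular. Let $x\to\infty$ while all $z_i-z_j$, $i\neq j$, stay at distance at least $\delta_0$ from $\BZ$. Lemma \ref{lem:K} gives $\sigma_j=z_j+O(D^{-1/4N})$, so the product is
\[
(1+o(1))\prod_{j,l}\frac{\Gamma(1-z_j+z_l)}{\Gamma(1+z_j-z_l)}=1+o(1).
\]
For small $\delta_0$ the excluded values of $x$ form a set whose components have bounded diameter. By the maximum principle the product tends to $1$ at infinity, so it equals $1$.
\end{proof}

Let $\varphi(y)=\log\big(\Gamma(1-y)/\Gamma(1+y)\big)$ be the odd branch on the plane cut along the real half-lines $|y|\ge1$. Put $L=2+|\ell|+\log D$, and call a point of $\CC$ \emph{weak} if $\mu\le L^{-M}$.

\begin{propn}\label{prop:weak}
If $M=M(N)$ is large enough, the following holds at every weak point.
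\begin{enumerate}
\item[\rm(a)] No difference $z_i-z_j$ is closer than $L^{-2}$ to a nonzero integer, and none is a real number of modulus at least $1/2$.
\item[\rm(b)] There is a unique $n\in V$ with $e^{2\pi\ii n_j}=\zeta$ and
\begin{equation}\label{eq:bethe}
\ell z_j+\sum_l\varphi(z_j-z_l)=2\pi\ii\,n_j+O(1/L),\qquad j=1,\dots,N.
\end{equation}
\item[\rm(c)] $\varphi(z_j-z_l)=O(|z|\log D+\log L)$, and $|z|\log(1/\mu)\le C(|n|+\log L)$.
\end{enumerate}
\end{propn}
The proof is in Appendix \ref{app}. We call $n$ the \emph{label} of the point. By (a) it is constant along paths of weak points, and by (c) we have $|z|\le C(|n|+1)$.

\subsection{Levels and Their Monodromy}

\begin{propn}\label{prop:levels}
\begin{enumerate}
\item[\rm(a)] $\CC$ is a curve. Each connected component of its part above a disc in the $\ell$-plane is a finite branched covering of that disc.
\item[\rm(b)] There is $q_0>0$ such that each $n\in\CN$ is the label of a single-valued holomorphic branch $P_n(\ell)$ of $\CC$, defined for $|q|\le q_0$ and $|\ell|\ge R(n)$. Its roots are $(2\pi\ii n_j+o(1))/\ell$ for $\ell\to-\infty$.
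\item[\rm(c)] Every lift to $\CC$ of a horizontal ray $\Re\ell\to-\infty$ ends on exactly one of these branches.
\end{enumerate}
\end{propn}
\begin{proof}
Above a compact set, all points with $D\ge D_0$ are weak, and labels at $D=D_0$ are bounded. The label is constant while a path stays in $D\ge D_0$. Hence $D$ is bounded on each connected component. The components of the fibres are then compact analytic sets, so they are points. As $\CC$ has dimension at least one everywhere, (a) follows.

Near $(0,s^N)$ consider the equations
\begin{equation}\label{eq:contr}
\sigma_j=\ell^{-1}\big(2\pi\ii n_j-\log(A/B)(\sigma_j)\big),
\end{equation}
with $P$ expressed through $(q,\sigma)$. By Lemma \ref{lem:prod} the right side preserves $\sum\sigma_j=0$. For large $|\ell|$ it is a contraction of a fixed ball. Its fixed point has distinct entries, so it lies on $\CC$. This gives (b).

On a ray as in (c) all points are eventually weak, and $z\to0$ by Proposition \ref{prop:weak}(c). The function $\ell s+\log(A/B)$ is injective near $s=0$. So the zeros of $W$ are simple and satisfy \eqref{eq:contr} with distinct $n_j$.
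\end{proof}

The substitution $z\mapsto-z$ exchanges $A(s)$ and $B(-s)$. It preserves $\CC$ and sends $P_n$ to $P_{n^*}$. For real $\ell$, the substitution $z\mapsto-\bar z$ preserves $\CC$ and the labels, so $t$ is real on each branch $P_n$ at weak coupling. By (Q), every level is then a joint eigenvalue. Conversely, by (c), every joint eigenvalue at any $\Lambda>0$ lies on the continuation of a level.

The branch values of $\CC$ form a countable set, and all paths will avoid it. A path that comes from $\Re\ell=-\infty$ and returns there, along horizontal rays, permutes the levels. These permutations generate the \emph{monodromy group} $\CG$. On a given finite set of levels, any element of $\CG$ is realized by a single path. For $F\subset\CN$ let $\CG_F$ be the subgroup fixing each element of $F$.

Two levels belong to the same \emph{class} if their difference is in $Q$ and either both or neither is self-conjugate. The group $\CG$ commutes with conjugation. By Lemma \ref{lem:prod} it preserves each class.

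\begin{thm}\label{thm:one}
The orbits of $\CG$ are the classes. Equivalently, the irreducible components of $\CC$ correspond bijectively to the classes.
\end{thm}
\begin{thm}\label{thm:two}
For each finite set $F\subset\CN$ and each class $\CK$, the group $\CG_F$ is transitive on $\CK\setminus(F\cup F^*)$.
\end{thm}
Theorem \ref{thm:one} and Proposition \ref{prop:levels}(a) give (BW). Theorem \ref{thm:two} gives (M) by induction on $p$.

\section{Opers With Fixed Monodromy}\label{sec:floq}

\subsection{Floquet Curves and Their Branching}

For $a\in V$ the \emph{Floquet curve} $\CF_a\subset\BC\times\CP$ is the set of $(q,P)$ at which the $\sigma_j$ equal the $a_j$ modulo $\BZ$. It is given by $N-1$ equations. Its points above $q=0$ are the $P_{a+b}$ with $b\in Q$. For bounded $q$ and large $D$, Lemma \ref{lem:K} confines the roots to small neighbourhoods of the points $a_j+\BZ$, so they cannot escape along a path. As before, the components of $\CF_a$ above a disc are finite branched coverings.

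Let $a$ be non-resonant. Then $\CF_a$ is the graph of a function of $q$ near $(0,P_a)$. Let $v$ be an entry of $a$, and let $g$ be a polynomial. The argument principle and $\log K_\BZ=-\sum_m u(s+m)+O(q^2)$ give, on this graph,
\begin{equation}\label{eq:first}
\frac{d}{dq}\bigg|_{q=0}\sum_{z_j\text{ near }v}g(z_j)=-\Res_{s=v}\frac{g'(s)}{P_a(s)}\Big(\frac1{P_a(s+1)}+\frac1{P_a(s-1)}\Big).
\end{equation}

A \emph{loop} is a path $\gamma$ in the $q$-plane that starts and ends radially at $0$. Between its ends it avoids $0$ and the countably many branch values of the curves under consideration. Its lift to $\CF_a$ from $(0,P_a)$ ends at a point $(0,P_{\gamma a})$, with $\gamma a\in a+Q$. A loop is \emph{small} if it stays in $|q|\le q_0$.

\begin{lem}\label{lem:max}
Let $a^0\in V$, let $f$ be holomorphic near $P_{a^0}$, and let $r>0$ be small. For non-resonant $a$ close enough to $a^0$, and loops in $|q|\le r$, the following holds.
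\begin{enumerate}
\item[\rm(a)] $\gamma a$ has entries $a^0_{\pi(j)}+a_j-a^0_j$, for a permutation $\pi$ with $a^0_{\pi(j)}\equiv a^0_j$ modulo $\BZ$.
\item[\rm(b)] If all $\gamma a$ are non-resonant and satisfy $f(P_{\gamma a})=f(P_a)$, then $|df/dq|\le C$ at $(0,P_a)$, with $C$ independent of $a$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a small ball around $P_{a^0}$. For $|q|\le r$ and $a$ near $a^0$, the curve $\CF_a$ does not meet its boundary. This gives (a). Under the hypothesis of (b), the function $(f-f(P_a))/q$ is holomorphic on the irreducible component through $(0,P_a)$ above the disc. It is bounded by $2\sup|f|/r$ on the boundary, hence everywhere.
\end{proof}

\begin{lem}\label{lem:loops}
\begin{enumerate}
\item[\rm(a)] There is a loop with $\gamma0\neq0$.
\item[\rm(b)] Let $a^0$ have a gap equal to $1$, and let $r>0$. For all $\tau\ne1$ close to $1$ there is a loop in $|q|\le r$ with $\gamma(\tau a^0)\ne\tau a^0$.
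\item[\rm(c)] Let $a\ne0$ be non-regular. There are $\tau>0$, with $\tau a$ non-resonant, and a small loop such that $\gamma(\tau a)$ has more distinct entries than $a$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise the branch of $\CF_0$ through $(0,s^N)$ is an entire function of $q$. We claim that $|\Im z_j|\le C|\Lambda|$ on it.

If, say, $\Im z_j>4(N+1)|\Lambda|$, there is a horizontal line in the upper half-plane, below $z_j$, at distance at least $2|\Lambda|$ from all roots. On it $|P|>2|\Lambda|^N$. A zero $\sigma$ of $W$ gives a solution $f=\Lambda^{-Ns}B$ of
\[
P(s)f(s)=\Lambda^N\big((-1)^Nf(s+1)+f(s-1)\big)
\]
on $\sigma+\BZ$ that decays at both ends. At its maximum $|P|\le2|\Lambda|^N$. So no zero of $W$ crosses the line when $q$ is scaled to $0$ with $P$ fixed. Then $W$ has a zero above the line, whereas its zeros are real. This proves the claim.

Consequently $\Re\sum z_j^2\ge-C|q|^{1/N}$, and the entire function $\sum z_j^2$ is constant. But by \eqref{eq:first} its derivative at $0$ is $-4(-1)^N\binom{2N-3}{N-2}\neq0$.

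(b) Put $\tau=1+\ep$. Let $v$ be an entry of $a^0$ of multiplicity $m_0$, and let $m_\pm\ge0$ be the multiplicities of $v\pm1$. For $P=P_{\tau a^0}$ we have
\begin{equation}\label{eq:units}
P(\tau v+x)=x^{m_0}U_0,\qquad P(\tau v+x\pm1)=(x\mp\ep)^{m_\pm}U_\pm,
\end{equation}
where $U_0,U_\pm$ are holomorphic and nonzero near $x=\ep=0$. Choose $v$ with $m_+=0<m_-$, and let $f$ be the sum of the roots near $v$. Then \eqref{eq:first} has a pole of order $m_0+m_--1\geq1$ at $\ep=0$. Apply Lemma \ref{lem:max}(b).

(c) Let $v$ be an entry of maximal multiplicity $m_0\ge2$. Rescale $a$ to $a^0$ as follows. If the entries are not symmetric about $v$, arrange that $m_+\ne m_-$. If they are, arrange that $v\pm1$ are the extreme entries.

Let $f$ be the sum of squared deviations from their mean of the $m_0$ roots near $v$. At $P_{\tau a^0}$ its $q$-derivative is \eqref{eq:first} with $g=(s-\tau v)^2$. By \eqref{eq:units} a term with $m_\pm\ge1$ has a pole of exact order $m_0+m_\pm-2$, and a term with $m_\pm=0$ is bounded. The leading coefficients have the signs of $(-1)^{m_+}/(U_0U_+)$ and $(-1)^{m_0}/(U_0U_-)$, up to a common sign.

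If $m_+\neq m_-$ the poles cannot cancel. In the symmetric case $U_+>0$, the sign of $U_-$ is $(-1)^{N-m_-}$, and $N-m_0$ is even. The two signs then agree. So $df/dq$ is unbounded as $\ep\to0$.

Suppose that no $\gamma(\tau a^0)$, for loops in $|q|\le r$, has more distinct entries than $a$. Then equal entries remain equal, and each $\gamma(\tau a^0)$ is non-resonant. By Lemma \ref{lem:max}(a), a group of $m_0$ equal entries must lie near an entry of $a^0$ of multiplicity $m_0$. There are as many such groups as such entries. Hence the entries near $v$ are equal, and $f$ vanishes at all these points. This contradicts Lemma \ref{lem:max}(b).
\end{proof}

\subsection{Transport of Levels Along Floquet Curves}

For a loop $\gamma$ choose a continuous $\lambda$ with $q=(-1)^Ne^\lambda$. For $k\in\BZ$ the path $\ell=\lambda+2\pi\ii k$ defines an element $\gamma_k\in\CG$. If $F$ is finite and $\gamma$ is small, Proposition \ref{prop:levels}(b) shows that
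\begin{equation}\label{eq:fixF}
\gamma_k\in\CG_F\quad\text{for all large }k,
\end{equation}
uniformly for loops with bounded $\Im\lambda$. Below, the notation $n/k\to a$ refers to a sequence of levels $n$ and integers $k\to+\infty$.

\begin{propn}\label{prop:transport}
Let $a$ be non-resonant, and let $n/k\to a$.
\begin{enumerate}
\item[\rm(a)] For every loop, $\gamma_kn/k\to\gamma a$.
\item[\rm(b)] If $a$ is regular and $\gamma a=a+b$, then eventually $\gamma_kn=n+kb+h$, with $h$ depending only on $a$ and $\gamma$.
\item[\rm(c)] There is $r>0$, locally uniform in $a$, such that eventually $\gamma_kn=n$ for each loop in $|q|\le r$.
\end{enumerate}
\end{propn}
\begin{proof}
Parameterize $\gamma$ by $x\in[0,1]$. Let $P(x)$ be the lift to $\CC$ that starts on $P_n$, and let $P^0(x)$ be the lift to $\CF_a$. Call the two parts of the path with $\Re\lambda\le-\log^2k$ the initial and the final ray. For large $k$ all points above them are weak, so the labels there are $n$ and $\gamma_kn$.

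\emph{Initial ray.} Proposition \ref{prop:weak} gives first $|z|=O(k)$, and then $z=2\pi\ii n/\ell+o(1)$. At the end of this ray we thus have $P=P_a+o(1)$.

\emph{Middle part.} Fix $x_1<1$. For $x\le x_1$ take a thin tube around $P^0(x)$ that contains no other point of $\CF_a$. Inside it the zeros $\sigma_j$ stay near $a_j$, and a continuous branch of $\log\eta(\sigma_j)$ is bounded. This holds up to $q=0$ because $a$ is non-resonant. Since $\xi(\sigma_j)=\zeta$,
\begin{equation}\label{eq:cons}
\ell\sigma_j+\log\eta(\sigma_j)\quad\text{is constant along the lift.}
\end{equation}
So $\sigma_j$ varies by $O(\log^2k/k)$. The lift cannot leave the tube, and $P(x)=P^0(x)+o(1)$ for $x\le x_1$.

\emph{Approach to the final ray.} The endpoint $\gamma a$ may be resonant. We claim that the displacement of $P$ between $x_1$ and the final ray is as small as we wish, if first $x_1$ is close to $1$ and then $k$ is large. Otherwise a diagonal argument gives arcs of the lifts on which $q\to0$ uniformly, and whose projections to $\CP$ converge to a continuum $Z$ with more than one point. Choose $P^*\in Z$ with the largest number of distinct roots modulo $\BZ$.

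For each class $G$ of roots of $P^*$ modulo $\BZ$, let $s_G$ be its leftmost member. Then $B(s_G)\ne0$ at $(0,P^*)$. Let $S_G$ be the sum of the zeros of $W$ near $s_G$, and let $\eta_G$ be the product of the values of $A/B$ at these zeros. Both are holomorphic near $(0,P^*)$. As $\eta_G\neq0$ for $q\ne0$, it is a power of $q$ times a unit. On $\CC$ we have $e^{\ell S_G}\eta_G=\zeta^{|G|}$. Hence $S_G$ varies by $O(\log^2k/k)$ on each subarc inside a small ball around $(0,P^*)$.

Subarcs leading from near $P^*$ to the boundary of this ball accumulate on a continuum $Z'\subset Z$ with more than one point. All $S_G$ are constant on $Z'$. By the choice of $P^*$, the zeros near $s_G$ coincide with each other on $Z'$. So the roots are constant modulo $\BZ$ on $Z'$, which is absurd. This proves the claim.

\emph{Final ray.} At its beginning we now have $P=P_{\gamma a}+o(1)$. By \eqref{eq:bethe} the label is $k\,\gamma a+o(k)$, which is (a).

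In cases (b) and (c) the endpoint is non-resonant, and \eqref{eq:cons} can be used on the whole middle part. At both ends of it, \eqref{eq:bethe} shows that $\ell z-2\pi\ii\cdot(\text{label})$ is bounded. As $\Re\lambda=-\log^2k$ there, a difference $z_i-z_j$ with a positive limit lies in the lower half-plane. So the terms $\varphi(z_i-z_j)$ tend to boundary values that do not depend on the sequence.

At the start, the constant \eqref{eq:cons} is therefore $2\pi\ii n_j$ for a fixed branch of $\log\eta$. At the end we use $\eta(\sigma_j)=e^{\lambda b_j}\eta(\sigma_j+b_j)$ to obtain
\[
\ell(\sigma_j+b_j)+\log\eta(\sigma_j+b_j)=2\pi\ii(n_j+kb_j),
\]
with a branch determined by $a$ and $\gamma$. Comparing it with the branch in \eqref{eq:bethe} gives (b). In case (c) the lift stays in a neighbourhood of $(0,P_a)$ on which $\log(A/B)$ is single-valued. The two branches then agree, and $b=0$.
\end{proof}

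\subsection{Separation of Nearby Levels}

Put $a^*=(-a_N,\dots,-a_1)$ and $V^+=\{a\in V\mid a=a^*\}$. For $i\le N/2$ write
\begin{equation}\label{eq:py}
\theta_i=e_i-e_{N+1-i},\qquad a_i=p_i+y_i,\qquad a_{N+1-i}=p_i-y_i .
\end{equation}
We call $p_i$ the \emph{midpoint} of both indices $i$ and $N+1-i$. For odd $N$, the midpoint of the middle index is the middle entry. Thus $a\in V^+$ if and only if all midpoints are equal.

A positive root $\alpha$ is \emph{isolated} at a regular $a$ if $\beta(a)\notin\BZ\,\alpha(a)$ for all positive roots $\beta\ne\alpha$.

\begin{propn}\label{prop:sep}
Let $a^0$ be regular with $\alpha(a^0)=1$, and let $d\in V$ satisfy $\alpha(d)\ne0$. Assume either that $\alpha$ is isolated at $a^0$, or that $a^0\in V^+$ has $\BQ$-independent $y_i$ and $d^*=-d$. Let $a=(1+\ep)a^0$ with $\ep>0$ small. Suppose that
\[
n/k\to a,\qquad n'/k\to a,\qquad n'\neq n,\qquad (n'-n)/|n'-n|\to d .
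\]
Along a subsequence there are then small loops $\gamma$, with uniformly bounded $\Im\lambda$, such that $\gamma_kn/k$ and $\gamma_kn'/k$ converge to two different points of the form in Lemma \ref{lem:max}{\rm(a)}.
\end{propn}
\begin{proof}
Modulo $\BZ$ the entries of $a^0$ form chains of consecutive points. Apart from single points there is one chain of length two in the first case. In the second case there are two conjugate chains of length two, or the chain $1,0,-1$ if $\alpha$ involves the middle index.

\emph{Scaling limit.} Put $z=a^0+\ep X$, $\sigma=a^0+\ep Y$ and $q=\ep^2w$. As $\ep\to0$, the term $u(s+\ep x)$ has a nonzero limit only if $s$ and $s+1$ are both entries of $a^0$. By \eqref{eq:K}, the relation between $(w,X)$ and $Y$ converges locally uniformly to $X_j=Y_j$ for single points, and for the chains to
\begin{align*}
(x-X_1)(x-X_2)-cw&=(x-Y_1)(x-Y_2),\\
\textstyle\prod_{j=1}^3(x-X_j)-cw\,(2x-X_1-X_3)&=\textstyle\prod_{j=1}^3(x-Y_j).
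\end{align*}
Here $c=1/(P_{a^0}'(s)P_{a^0}'(s+1))$, which by symmetry is the same for all links. The curve $\CF_a$ corresponds to $Y=a^0$. Let $J=\partial Y/\partial X$, and follow the branch that starts at $w=0$, $X=Y$.

For a chain of length two we have $(X_1-X_2)^2=(Y_1-Y_2)^2-4cw$. So $J$ degenerates only at $w_*=1/(4c)$. The vector $J^{-1}d$ changes $X_1-X_2$ by $\alpha(d)/(X_1-X_2)$.

For the chain of length three, subtract the common mean from $X$ and $Y$, and put $T=X_1X_3$. The equations become
\[
T-X_2^2-2cw=Y_1Y_2+Y_1Y_3+Y_2Y_3,\qquad X_2(T+cw)=Y_1Y_2Y_3 .
\]
Their Jacobian in $(T,X_2)$ is $T+cw+2X_2^2$. For $Y=(1,0,-1)$ it equals $3cw-1$ on the initial branch $X_2=0$, and $2(1-3cw)$ on the other branch $T=-cw$. Put $w_*=1/(3c)$. On the initial branch $X_1\neq X_3$ along $[0,w_*]$, and $J^{-1}d$ changes $X_2$ by $\pm\frac23\alpha(d)/(1-3cw)$.

In all cases $J$ is invertible along the segment $[0,w_*)$, and $J^{-1}d$ is unbounded at its end $(w_*,X_*)$. Choose a closed polydisc $\Delta\times U$ centred at this point, with $0\notin\Delta$, such that:
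\begin{itemize}
\item $Y$ is holomorphic on it, and the curve does not meet $\Delta\times\partial U$;
\item $J$ is invertible at the points of the curve above $\partial\Delta$.
\end{itemize}
Choose a point $\mathbf p$ of the initial branch in its interior, at which $|J^{-1}d|$ exceeds twice its maximum above $\partial\Delta$. These are open conditions. They persist for $\CF_a$ if $\ep$ is small, and we now fix $\ep$.

\emph{Maximum principle.} Continue both levels along a fixed path that leads from $(0,P_a)$ to $\mathbf p$. By the proof of Proposition \ref{prop:transport} they arrive near $\mathbf p$. There they satisfy $\Phi=n/k$ and $\Phi=n'/k$, respectively, where
\[
\Phi_j=\sigma_j+\frac{\lambda\sigma_j+\log\eta(\sigma_j)}{2\pi\ii k}
\]
with the same branch of the logarithm. The map $\Phi$ is holomorphic on the polydisc and tends uniformly to $\sigma$.

Continuing the pair of root vectors $(z,z')$ along all paths in $\Delta$ gives a finite branched covering of $\Delta$. On it, $k|z'-z|/|n'-n|$ is subharmonic. At the starting point this function tends to $|J^{-1}d|(\mathbf p)$. At a point above $\partial\Delta$ where $z$ and $z'$ are near the same point of $\CF_a$, it is at most $\max_{\partial\Delta}|J^{-1}d|+o(1)$. Hence some path in $\Delta$ takes the two levels close to two different points of $\CF_a$ above $\partial\Delta$.

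After moving along $\partial\Delta$ and passing to a subsequence, we may assume that these two points are fixed. Return to $q=0$ along a fixed path. The two lifts to $\CF_a$ have different endpoints, since all vectors in $a+Q$ are non-resonant and $\CF_a$ is unbranched above $0$. The levels follow these lifts, again by the proof of Proposition \ref{prop:transport}.
\end{proof}

\section{Orbits of the Monodromy Group: Proof of Theorem \ref{thm:one}}\label{sec:orbits}

Throughout this section $F$ is a finite set of levels. Two levels are called \emph{equivalent} if they lie in the same orbit of $\CG_F$.

\subsection{Moves by Single Roots}

\begin{lem}\label{lem:root}
If $\alpha$ is isolated at $a$, then all but finitely many levels $n$ in some conical neighbourhood of $a$ are equivalent to $n+\alpha$ and to $n-\alpha$.
\end{lem}
\begin{proof}
Put $a^0=a/\alpha(a)$. By Lemmas \ref{lem:loops}(b) and \ref{lem:max}(a) there are $\tau$ and a small loop with $\gamma(\tau a^0)=\tau a^0-\alpha$. For any sequence of levels that tends to infinity in the direction of $a$, choose $k$ with $n/k\to\tau a^0$. Proposition \ref{prop:transport}(b) gives eventually
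\[
\gamma_kn=n-k\alpha+h=\gamma_{k+1}(n+\alpha).
\]
By \eqref{eq:fixF}, $n$ is equivalent to $n+\alpha$. The same applies to $n-\alpha$ in place of $n$.
\end{proof}

\subsection{Uniqueness of the Infinite Orbit}

If the class $\CK$ is not self-conjugate, let $E=V$ and let $R$ be the set of all positive roots. If it is, let $E=V^+$ and $R=\{\theta_i\}$. In both cases the differences of levels in $\CK$ lie in the lattice generated by $R$.

A regular point of $E$ is \emph{generic} if all roots in $R$ are isolated at it. The other regular points lie on the hyperplanes $\beta=j\alpha$ with $\alpha\in R$. These \emph{walls} form a locally finite family in the regular cone, and divide it into convex \emph{chambers}.

\begin{propn}\label{prop:unique}
Each class contains at most one infinite orbit of $\CG_F$.
\end{propn}
\begin{proof}
For an infinite orbit $O\subset\CK$ let $\Omega\subset E$ be the set of limits of $n/k$ with $n\in O$. This is a cone containing a nonzero point. It has two further properties.
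\begin{enumerate}
\item[(i)] If $a\in\Omega$ is non-resonant and $\gamma$ is small, then $\gamma a\in\Omega$.
\item[(ii)] If $a\in\Omega$ and $\alpha$ is isolated on the segment from $a$ to $a+x\alpha$, then $a+x\alpha\in\Omega$.
\end{enumerate}
The first follows from Proposition \ref{prop:transport}(a) and \eqref{eq:fixF}, the second from Lemma \ref{lem:root}.

\emph{Step 1: $\Omega$ contains a regular point.} Take a point of $\Omega$ with the largest number of distinct entries, and apply (i) and Lemma \ref{lem:loops}(c).

\emph{Step 2: $\Omega$ contains a generic point.} Use the coordinates \eqref{eq:py}. A root $\beta\ne\theta_i$ with $\beta(a)\ge\theta_i(a)$ involves an index outside $[i,N+1-i]$. Therefore:
\begin{quote}
$(\dagger)$ the equation of each hyperplane on which $\theta_i$ fails to be isolated contains some $y_l$ with $l<i$.
\end{quote}
By (ii) we may thus change $y_1,y_2,\dots$ in turn by small amounts. Choose each new value outside the $\BQ$-span of all coordinates that have occurred so far. We obtain a regular $a\in\Omega$ whose $y_i$ are $\BQ$-independent modulo the span of the midpoints. If $\CK$ is self-conjugate, this point is generic.

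Let $\CK$ not be self-conjugate, and suppose that $a\in V^+$. If $n/k\to a$ with $n\in O$, then also $n^*/k\to a$, and $n^*\ne n$. Along a subsequence the direction of $n^*-n$ tends to some $d\neq0$ with $d^*=-d$. Choose $\alpha$ with $\alpha(d)\ne0$, rescale, and apply Proposition \ref{prop:sep} with $n'=n^*$. The two limits are conjugate and different. So $\Omega$ contains a regular point outside $V^+$. Repeating the above, which leaves the midpoints unchanged, we may assume $a\notin V^+$.

Let $\alpha$ join two indices with different midpoints, and suppose that $\beta(a)=j\alpha(a)$ with $\beta\ne\alpha$. The $y$-parts and the $p$-parts of the two sides must agree separately. Comparing $y$-parts leaves two possibilities. Either $j=1$ and $\beta$ is the conjugate of $\alpha$, or $j=2$ and $\beta$ is some $\theta_i$. The $p$-part of $\beta$ is then minus that of $\alpha$, or zero, which is a contradiction.

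So all such roots are isolated at $a$. They span $V$, since the midpoints are not all equal. By (ii), $\Omega$ contains a neighbourhood of $a$, and hence a generic point.

\emph{Step 3: each chamber determines one orbit.} In a closed convex subcone of a chamber, two large levels of $\CK$ can be joined by steps in $\pm R$ that stay within bounded distance of the segment between them. By Lemma \ref{lem:root} and compactness they are equivalent. Each chamber therefore determines an orbit, whose cone $\Omega$ contains the chamber. By Step 2 every infinite orbit arises in this way. It remains to show that all chambers give the same orbit.

\emph{Step 4: crossing the walls.} Consider a point that lies on exactly one wall. If some root in $R$ is isolated there and transversal to the wall, then (ii) shows that the two adjacent chambers give the same orbit.

For $E=V^+$ take $\theta_i$, where $y_i$ is the first variable in the equation of the wall. It is isolated by $(\dagger)$.

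For $E=V$ let $\nu=\beta-j\alpha$ be the normal vector. If $\nu_1\ne\nu_N$, take $\theta_1$, which is always isolated. If $\nu_l=0$ for some $l$, choose $i$ with $\nu_i\neq0$ and take $\alpha'=\pm(e_i-e_l)$. Were it not isolated, $\nu$ would be proportional to some $\beta'-j'\alpha'$. The vanishing of $\nu_l$ would force this vector to be a root, but a root does not vanish on the regular cone. The only walls left have $\nu=(1,-2,1)$ for $N=3$, and $\nu=(1,-1,-1,1)$ for $N=4$.

In these two cases it suffices, by (i), to connect one generic point on each side by a small loop. We take $a$ with $1,a_1,\dots,a_{N-1}$ independent over $\BQ$. Then all points of $a+Q$ are generic and non-resonant. Let $\delta>0$ be small.

For $N=3$ the wall is $a_2=0$. Take $a^0=(1,0,-1)$ and $a=a^0+\delta(1,-3,2)+o(\delta)$, and let $f$ be the middle root. By \eqref{eq:first}, $|df/dq|\sim\frac1{2\delta}(\frac14+\frac15)$. By Lemma \ref{lem:max} some $\gamma a$ has a different middle entry. That entry is $\delta+o(\delta)$ or $2\delta+o(\delta)$, so it has the opposite sign.

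For $N=4$ the wall is $a_1-a_2=a_3-a_4$. Take $a^0=(y+1,y,-y,-y-1)$ with $y>0$ irrational. Take $a$ near $a^0$ with these two gaps equal to $1+3\delta+o(\delta)$ and $1+\delta+o(\delta)$, and let $f$ be the largest root. Again $df/dq$ has order $1/\delta$. So for some $\gamma a$ the two gaps are $1-3\delta+o(\delta)$ and $1\pm\delta+o(\delta)$, which is on the other side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\gamma$ be the loop of Lemma \ref{lem:loops}(a). For every fixed level $n$, Proposition \ref{prop:transport}(a) gives $\gamma_kn/k\to\gamma0\ne0$. So all orbits of $\CG$ are infinite. Now apply Proposition \ref{prop:unique} with $F=\emptyset$.
\end{proof}

\section{Multiple Transitivity and Algebraic Independence}\label{sec:multi}

\subsection{Proof of Theorem \ref{thm:two}}

\begin{lem}\label{lem:rigid}
Suppose that Theorem \ref{thm:two} holds for $F$. Let $n,n'\notin F\cup F^*$ be neither equal nor conjugate. Then at least one of the orbits $\CG_{F\cup\{n\}}\,n'$ and $\CG_{F\cup\{n'\}}\,n$ is infinite.
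\end{lem}
\begin{proof}
Suppose that both are finite, and let $O$ be the $\CG_F$-orbit of the pair $(n,n')$. Each level has boundedly many partners in $O$, on either side. Call $(a,a')$ a \emph{limit pair} if it is a limit of $(n/k,n'/k)$ with $(n,n')\in O$. Say that one positive number divides another if their ratio is an integer.

\emph{Step 1: each nonzero gap of one member of a limit pair divides a nonzero gap of the other.} Otherwise, after rescaling and possibly exchanging the members, $a$ has a gap $1$ and $a'$ is non-resonant. Take $r\le q_0$ from Proposition \ref{prop:transport}(c) for a neighbourhood of $a'$. For $\tau\neq1$ near $1$, Lemma \ref{lem:loops}(b) gives a loop $\gamma$ in $|q|\le r$ with $\gamma(\tau a)\ne\tau a$.

With $\tilde k=\lfloor k/\tau\rfloor$, the element $\gamma_{\tilde k}$ eventually lies in $\CG_F$ and fixes $n'$, while $\gamma_{\tilde k}n/k\to\gamma(\tau a)/\tau$. These limits differ from $a$, and tend to $a$ as $\tau\to1$ by Lemma \ref{lem:max}(a). So they take infinitely many values. The number of partners of $n'$ is then unbounded, a contradiction.

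Call a nonzero gap \emph{maximal} if it divides no larger gap. Step 1 implies that the members of a limit pair have the same maximal gaps.

\emph{Step 2: rigidity.} Exchanging the two levels if necessary, assume that $n$ is self-conjugate only if $n'$ is. Let $E$ and $R$ belong to the class of $n$. Fix a regular $a\in E$ such that the gaps $a_i-a_{i+1}$ are $\BQ$-independent if $E=V$, and the $y_i$ are $\BQ$-independent if $E=V^+$. We claim that if one member of a limit pair is such an $a$, then the other member $a'$ is $a$ or $a^*$.

For $E=V$ all $\binom N2$ gaps of $a$ are distinct and maximal, so they are exactly the gaps of $a'$. The $N-1$ numbers $a'_i-a'_{i+1}$ are thus gaps of $a$ with sum $a_1-a_N$, and any two consecutive ones add up to a gap. By independence they are the $a_i-a_{i+1}$, in the same or in the reversed order.

For $E=V^+$ we also have $a'\in V^+$. The maximal gaps of $a$ are the distinct numbers $2y_i$ and $y_i\pm y_j$, $i<j$. Those of $a'$ are among the corresponding numbers for $a'$, so the two lists coincide. The list determines $y$: its largest element is $2y_1$, and the largest one not formed from $y_1,\dots,y_{i-1}$ is $y_1+y_i$. Hence $a'=a$.

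\emph{Step 3: separation.} By the hypothesis on $F$ there is a sequence in $O$ whose first members tend to infinity in the direction of $a$. Step 1 excludes limit pairs with exactly one member zero, so the two members have comparable size. After passing to a subsequence, and replacing $n'$ by $n'^*$ if necessary, Step 2 gives the limit pair $(a,a)$.

Along a further subsequence the direction of $n'-n$ tends to some $d\in E$. Choose $\alpha\in R$ with $\alpha(d)\ne0$. It is isolated at $a^0=a/\alpha(a)$. Proposition \ref{prop:sep} gives a limit pair whose members are $(1+\ep)a^0$ and $(1+\ep)a^0-\alpha$, in some order. For small $\ep$ these are neither equal nor conjugate, contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We use induction on $|F|$, starting from Theorem \ref{thm:one}. Assume the statement for $F$, and fix two classes $\CK$, $\CK'$. Consider the pairs $(n,n')\in\CK\times\CK'$ as in Lemma \ref{lem:rigid}. It suffices to show that they form a single orbit of $\CG_F$.

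Say that an orbit has type I if each first member has infinitely many partners, and type II if each second member has. By Lemma \ref{lem:rigid} every orbit has at least one of these types. By Proposition \ref{prop:unique}, applied to $F\cup\{n\}$ and to $F\cup\{n'\}$, there is at most one orbit of each type.

If there is more than one orbit, there are therefore exactly two, each having only one type. Choose $p$ levels outside $F\cup F^*$ in each of the two classes. Each orbit contains only $O(p)$ of the pairs formed from them. But there are at least $p^2-2p$ such pairs, a contradiction for large $p$.
\end{proof}

\subsection{Algebraic Independence of the Eigenvalues}

Let $E_j(n)$ be the coefficients of $t$ on the branch $P_n$. Reflection gives $E_j(n^*)=(-1)^jE_j(n)$. These are the only algebraic relations.

\begin{cor}\label{cor:AI}
Choose one level from each set $\{n,n^*\}$. The functions $E_j(n)$, $2\le j\le N$, with odd $j$ omitted when $n=n^*$, are algebraically independent over $\BC(\Lambda)$. For all $\Lambda>0$ outside a countable set, the corresponding eigenvalues are algebraically independent over $\BQ(\Lambda)$.
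\end{cor}
\begin{proof}
Suppose that a nonzero polynomial in $\Lambda$ and the charges of $n^1,\dots,n^p$ vanishes identically. The function $\Lambda=e^{\ell/2N}$ is single-valued. By (M) the relation holds for all lists $m^1,\dots,m^p$ in the same classes that have no equal or conjugate entries.

Take the coefficient of the lowest power of $\Lambda$, and in it the part of lowest weight, where $E_j$ has weight $j$. By Proposition \ref{prop:levels}(b),
\[
E_j(m)=(-2\pi/\ell)^j\big(e_j(m)+o(1)\big),\qquad\ell\to-\infty,
\]
with $e_j$ the elementary symmetric polynomial. So this part vanishes at the values $e_j(m^i)$. The lists form a Zariski dense subset of a product of copies of $V$ and $V^+$, on which the retained $e_j$ are algebraically independent. This is a contradiction.

If $\ell$ is not a branch value, distinct and non-conjugate points of $\CC$ above it continue to distinct and non-conjugate levels, and self-conjugacy is preserved. Each polynomial over $\BQ$ vanishes at only countably many points of the continuation of a given list. There are countably many polynomials and lists, which proves the second statement.
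\end{proof}

Distinct eigenvalues of $\mathsf H$ belong to distinct and non-conjugate joint eigenvalues. Statement (AI) is therefore the part of the corollary that concerns $E_2$.

\appendix
\section{Proof of Proposition \ref{prop:weak}}\label{app}

At a weak point $L\ge\log(1/\mu)\ge M\log L$, so $L$ is large if $M$ is. The constants below do not depend on $M$. We use the standard bound
\begin{equation}\label{eq:phiprime}
\varphi'(y)=O\big(\log(2+|y|)+1/\dist(y,\BZ\setminus\{0\})\big).
\end{equation}

\subsection{Absence of Near-Resonances}

Suppose that along a sequence of weak points with $M\to\infty$ some difference $z_i-z_j$ is within $L^{-2}$ of a nonzero integer. Put $T=L^{1/8N}$. By the pigeonhole principle there is an interval $[\rho/T,\rho T]\subset[L^{-7/4},L^{-5/4}]$ that contains none of the numbers $\dist(z_l-z_i,\BZ)$.

Let $G$ be the set of roots for which this distance is less than $\rho/T$, and let $s_0$ be a rightmost one. For $z_l\in G$ the difference $s_0-z_l$ is $o(\rho)$-close to an integer that is zero or positive. Let $p$ be the number of roots for which it is positive. Then $1\le p<|G|$.

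Write $s=s_0+\rho x$. By Lemma \ref{lem:K}, $A$ has no zeros in $|x|\le1$, and $K_{\ge1}$ and $K_{\le-2}$ are $1+o(1)$ on $|x|=1$. Moreover, $W$ has $|G|$ zeros with $x=o(1)$.

Consider $B/(e^{\ell s}A)$ on $|x|=1$. Each of the $p$ roots contributes a factor $x(1+o(1))$ times a constant. All remaining factors are constant up to $1+o(1)$, by \eqref{eq:phiprime} and because $\rho L\to0$ and $T\to\infty$. So the ratio is $c\,x^p(1+o(1))$, with $c$ depending on the point. Along a subsequence,
\[
\frac{1-\zeta B/(e^{\ell s}A)}{1+|c|}\longrightarrow c_1-c_2x^p\not\equiv0
\]
uniformly on the disc. By Hurwitz's theorem at most $p$ zeros of $e^{\ell s}A-\zeta B$ tend to $x=0$. But this function is divisible by $W$, so at least $|G|$ zeros do. This contradiction proves the first half of (a).

Lemma \ref{lem:K} now gives a zero $\sigma$ of $W$ within $O(L^{-4})$ of each $z_j$. Between these two points the logarithmic derivative of the Gamma factors is $O(L^2)$, and $K_{\geq1}$ and $K_{\leq-2}$ are $1+O(1/L)$. Hence $\xi(\sigma)=\zeta$ implies
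\begin{equation}\label{eq:expbethe}
e^{\ell z_j}\prod_l\frac{\Gamma(1-z_j+z_l)}{\Gamma(1+z_j-z_l)}=\zeta\,\big(1+O(1/L)\big).
\end{equation}

\subsection{The Label and Its Size}

Call $y$ admissible if $\dist(y,\BZ\setminus\{0\})\ge L^{-2}$. For $\Re y\ge0$ we have
\begin{equation}\label{eq:refl}
\varphi(y)=-2\log\Gamma(1+y)-\log\frac{\sin\pi y}{\pi y},\qquad
\Re\frac{\Gamma'}{\Gamma}(1+y)\ge\log(1+|y|)-C .
\end{equation}
For admissible $y$,
\[
\log\Big|\frac{\sin\pi y}{\pi y}\Big|=\pi|\Im y|-\log(1+|y|)+O(\log L).
\]
Together with the oddness of $\varphi$ this gives, for $x>0$ and admissible $y$ and $y+x$,
\begin{equation}\label{eq:horiz}
\Re\varphi(y+x)-\Re\varphi(y)\le-2\int_0^x\log(1+|y+x'|)\,dx'+Cx+C\log L .
\end{equation}

Suppose that $x=z_i-z_j\ge1/2$ is real. Apply \eqref{eq:horiz} to $y=z_j-z_l$ and sum over $l$. For each $x'$, at least one of the numbers $|z_j-z_l+x'|$ is at least $c|z|$. Comparing absolute values in \eqref{eq:expbethe} for $i$ and $j$, we get
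\[
0\le x(\Re\ell-2\log D+C)+C\log L\le-x\big(\log(1/\mu)-C\big)+C\log L .
\]
This is impossible for large $M$, and (a) is proved.

We may now take logarithms in \eqref{eq:expbethe} to obtain \eqref{eq:bethe}. The sum $\sum n_j$ is an integer by Lemma \ref{lem:prod}, and it is $O(1/L)$ since $\varphi$ is odd. It therefore vanishes, which proves (b).

Finally, \eqref{eq:refl} and Stirling's formula give
\[
\varphi(y)=-2y\log(1+|y|)+O(|y|+\log L)
\]
for admissible $y$ in the cut plane. This implies the first bound in (c). Multiply \eqref{eq:bethe} by $\bar z_j$, sum over $j$, and take real parts. Since
\[
\sum_{j<l}|z_j-z_l|^2\log(1+|z_j-z_l|)\ge N|z|^2\log D-C|z|^2,
\]
we obtain
\[
|z|^2\,(2N\log D-\Re\ell-C)\le C|z|\,(|n|+\log L).
\]
The bracket on the left is at least $\frac12\log(1/\mu)$. This is the second bound in (c). \qed

\end{document}
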